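\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\artanh}{artanh}

\title{Lossy population recovery up to constant factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lossy population recovery asks for all probabilities of a distribution on $\{0,1\}^d$, to accuracy $\delta$, from samples whose bits are erased independently with probability $\epsilon$. Polyanskiy, Suresh and Wu found the optimal exponent of $1/\delta$. They left a polylogarithmic gap for $\epsilon>1/2$, and a factor $\log(d/\delta)$ between estimating one probability and estimating all of them.

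We close both gaps. For fixed $\epsilon$ the sample complexity is of order
\[
\frac1{\delta^2}+\frac{\log d}{\delta}\quad(\epsilon\le\tfrac12),\qquad\qquad
\Big(\delta^2\log\frac1\delta\Big)^{-\frac{\epsilon}{1-\epsilon}}+\frac{\log d}{\delta}\quad(\epsilon>\tfrac12),
\]
the latter for $d\gtrsim\log^2(1/\delta)$. For a single probability the term $(\log d)/\delta$ is absent. Our risk bounds match up to universal constants, uniformly in $\epsilon$. For a single probability and each fixed $\epsilon$ we also determine the risk in \emph{every} dimension, which shows that the threshold $\log^2(1/\delta)$ is sharp.

The estimators are explicit contour integrals, analyzed by stationary phase. The cost of the union bound is removed by reweighting the samples so that the variances obey a Kraft inequality.
\end{abstract}

\section{Introduction}

\subsection{Formulation}

Let $P$ be an unknown distribution on $\{0,1\}^d$. A lossy sample $Y\in\{0,1,?\}^d$ is obtained by drawing $X\sim P$ and erasing each coordinate independently with a known probability $\epsilon\in(0,1)$. Given $n$ independent lossy samples, \emph{individual recovery} is the estimation of the mass $P_0$ of the zero string, and \emph{population recovery} is the estimation of all masses at once. The minimax risks are
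\[
R^*(n,d)=\inf_{\hat P_0}\sup_P\E(\hat P_0-P_0)^2,\qquad
R^*_\infty(n,d)=\inf_{\hat P}\sup_P\E\|\hat P-P\|_\infty^2 .
\]
The sample complexities $n^*(\delta,d)$ and $n^*_\infty(\delta,d)$ are the least $n$ for which these risks are at most $\delta^2$. The support of $P$ is unrestricted. Throughout,
\[
p=1-\epsilon,\qquad r=\epsilon/p,\qquad \kappa=(2\epsilon-1)_+ .
\]

\subsection{Prior work}

The problem was introduced in \cite{DRWY,WY}. Polynomial bounds were proved for a range of $\epsilon$ in \cite{DRWY,BIMP} and for all $\epsilon<1$ by Moitra and Saks \cite{MS}. Polyanskiy, Suresh and Wu \cite[Theorem 1]{PSW} showed that $n^*\asymp\delta^{-2}$ for $\epsilon\le1/2$, and that for fixed $\epsilon>1/2$
\begin{equation}\label{eq:old}
\Big(\delta\log\frac1\delta\Big)^{-2r}\lesssim n^*(\delta,d)\lesssim\delta^{-2r},
\end{equation}
with the lower bound requiring $d$ to be polynomially large in $1/\delta$. For population recovery they obtained $n^*_\infty\lesssim\delta^{-2\max\{r,1\}}\log(d/\delta)$. De, O'Donnell and Servedio \cite{DOS} independently found the exponent up to a constant factor. Polyanskiy and Wu \cite{PW} later proved that a $\chi^2$ modulus of continuity characterizes the risk of linear functionals, and recovered the rate of \cite{PSW}, again up to logarithmic factors. For the related unseen species problem, Eriksson \cite{Er} has recently narrowed the logarithmic gap.

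To our knowledge the following questions have remained open.
\begin{itemize}
\item Which power of the logarithm belongs in \eqref{eq:old}?
\item Must $n^*$ be multiplied by $\log d$, or by $\log(1/\delta)$, to recover the whole population?
\item How does $n^*(\delta,d)$ depend on $d$?
\end{itemize}

\subsection{New results}

Define
\[
\Gamma(h,L)=1+h\sqrt L+h^3L,\qquad
\rho(n)=\frac{n^{-\min\{1,1/r\}}}{\Gamma(\kappa,\,p\log n)} .
\]

\begin{theorem}[Individual recovery]\label{thm:ind}
There are universal constants $c,C>0$ such that $R^*(n,d)\le C\rho(n)$ for all $\epsilon,n,d$, and $R^*(n,d)\ge c\rho(n)$ whenever $\epsilon\le1/2$ or $d\ge\log^2n$.
\end{theorem}

\begin{theorem}[Population recovery]\label{thm:pop}
If $\epsilon\le1/2$ or $d\ge\log^2n$, then with universal constants
\[
R^*_\infty(n,d)\asymp\rho(n)+\min\Big\{1,\frac{\log d}{n\log(1/\epsilon)}\Big\}^2 .
\]
The upper bound, and the lower bound by the second term, hold for all $\epsilon,n,d$.
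\end{theorem}

In particular, for fixed $\epsilon>1/2$, small $\delta$ and $d\ge(2r\log\frac1\delta)^2$,
\[
n^*(\delta,d)\asymp\Big(\delta^2\log\frac1\delta\Big)^{-r},\qquad
n^*_\infty(\delta,d)\asymp n^*(\delta,d)+\frac{\log d}{\delta}.
\]
Thus neither side of \eqref{eq:old} is tight, and the truth is their geometric mean. The second relation also holds for $\epsilon\le1/2$ and every $d$.

\begin{remark}[Fine structure of the elbow]
As $\epsilon$ increases past $1/2$, the logarithmic gain appears in three stages. It is a constant while $\kappa\le(\log n)^{-1/2}$. It is $\kappa\sqrt{\log n}$ from there until $\kappa=(\log n)^{-1/4}$, and $\kappa^3p\log n$ afterwards.
\end{remark}

Next we remove the condition on $d$ from Theorem~\ref{thm:ind}. Fix $\epsilon>1/2$ and let $u_*=\sqrt\kappa$. For $0\le u\le u_*$ put
\begin{gather*}
q=\tfrac12\big(p+\sqrt{p^2+4\epsilon u^2}\big),\qquad\alpha=\artanh u,\qquad\beta=\artanh(u/q),\\
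I(u)=2u\alpha+\log(1-u^2),\qquad K(u)=2u(\beta-\alpha)+\log\frac{1-q}{\epsilon(1-u^2)} .
\end{gather*}
Both $I$ and $K$ are increasing and vanish at $0$.

\begin{theorem}[Every dimension]\label{thm:all}
Fix $\epsilon>1/2$. For $n,d\ge1$ let $u$ be the largest number in $[0,u_*]$ with $dK(u)\le\log n$. Then, with constants depending only on $\epsilon$,
\[
R^*(n,d)\asymp\frac{e^{d(K(u)-I(u))}}{n\,\Gamma(u_*-u,\,du^2)} .
\]
\end{theorem}

For $\log n\ge dK(u_*)$ this is the parametric rate $(4\epsilon p)^{-d}/n$. At the other end, the expansions $K(u)=ru^2+O(u^4)$ and $I(u)-K(u)/r=\frac{1+\epsilon}{6p^2}u^4+O(u^6)$ give
\[
R^*(n,d)\asymp\rho(n)\exp\Big\{-\Big(\frac{1+\epsilon}{6\epsilon^2}+o(1)\Big)\frac{\log^2n}{d}\Big\}\qquad\text{as }\frac d{\log n}\to\infty .
\]
Hence the threshold $\log^2n$ in Theorem~\ref{thm:ind} has the right order.

\begin{remark}[What is not settled]
For $\epsilon>1/2$ and $d<\log^2n$ we do not find the exact order of $R^*_\infty$. There Theorem~\ref{thm:all} and a union bound determine it within a factor $O(d)$. The estimator behind Theorem~\ref{thm:pop} searches sets of size $\exp(\mathrm{polylog}\,n)$, and we make no claim of polynomial running time. We do not treat bit-flip noise.
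\end{remark}

\subsection{Technical contributions}

In \cite{PSW,DOS} a generating function is transferred to a strip and bounded by the three-lines theorem, whose extremal function is $e^{-Lw}$. We keep the strip and this function, but use Cauchy's formula instead. This gives an explicit estimator whose bias and coefficients are oscillatory integrals, smaller than the three-lines bound by a factor $\sqrt L$. To obtain the full factor, the amplitude must vanish at the degenerate stationary points. Szehr and Zarouf \cite{SZ} used this device for powers of a Blaschke factor. The matching lower bound comes from Parseval's identity with one derivative.

For population recovery we first list candidates, a step studied in its own right in \cite{BIMP}. We then show that only a few strings can be hard for the same $P$. The tool is a fractional version of conditioning on some coordinates, in the spirit of the partial identifications of \cite{WY}. It reduces the variance at $x$ by a factor $V_x$, where essentially $\sum_xV_x^{3r}\le1$. This pays for the union bound.

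In finite dimension the strip becomes an annulus, on whose boundary circles the erasure channel acts exactly on Blaschke products. The lower bound uses discrete Chebyshev polynomials, which also appear in recent work on binomial mixtures \cite{LK}.

\subsection{Notations}

The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are universal, except in Section~\ref{sec:all} and in statements for fixed $\epsilon$, where they may depend on $\epsilon$. Logarithms are natural, and $\Phi$ is the erasure channel. For a signed measure $\nu$ and a distribution $\nu'$, let $\cQ(\nu|\nu')=\sum_y\nu(y)^2/\nu'(y)$. By Cauchy--Schwarz, $\cQ$ does not increase when one Markov kernel is applied to both arguments.

\section{Two-point bounds and oscillatory integrals}

The two lemmas of this section are forms of Le Cam's method and of van der Corput's lemma. They are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:two}
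Let $\mu$ be a distribution and $\Delta\ne0$ a signed measure of total mass zero on $\{0,1\}^d$. Then
\[
R^*(n,d)\gtrsim\frac{\Delta_0^2}{\|\Delta\|_1^2+n\,\cQ(\Phi\Delta|\Phi\mu)} .
\]
In particular, $R^*(n,d)\gtrsim1/n$.
\end{lemma}

\begin{lemma}\label{lem:vdc}
Let $\varphi$ be a smooth real function on an interval $J$, such that $\varphi'$ has $O(1)$ intervals of monotonicity. Let $\|a\|_J=\sup_J|a|+\int_J|a'|$.
\begin{enumerate}
\item[(a)] If $|\varphi'|\ge A$, then $|\int_Je^{i\varphi}a|\lesssim\|a\|_J/A$.
\item[(b)] If $\varphi'=f_1f_2$ with $f_2\in C^1$, $|f_1|\ge A_1$ and $|f_2'|\ge A_2$, then $|\int_Je^{i\varphi}a|\lesssim\|a\|_J/\sqrt{A_1A_2}$.
\end{enumerate}
\end{lemma}

Below, $\varphi'$ is always a rational function of bounded degree in $y$ or in $\cos\theta$, so the monotonicity hypothesis holds. We say that an amplitude $a$ has \emph{scale} $\ell$ if
\[
|a(y)|+|ya'(y)|\lesssim\frac{\ell|y|}{(\ell+|y|)^3}.
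\]
Then $\int|a|\lesssim1$, and $\|a\|_J\lesssim\ell Y/(\ell+Y)^3$ on any interval $J$ where $|y|\asymp Y$. If $\ell=uh$ with $0<h\le1$, the substitution $Y=\ell v$ shows that
\begin{equation}\label{eq:dyadic}
\sum_{Y\text{ dyadic}}\sqrt{\frac{u^2+Y^2}{Y}}\,\frac{\ell Y}{(\ell+Y)^3}\lesssim(uh^3)^{-1/2}.
\end{equation}
Our amplitudes are built from $\vartheta(v)=4v/(1+v)^2$. It satisfies $\vartheta(1)=1$ and, for $\Re v\ge0$,
\begin{equation}\label{eq:theta}
|v\vartheta'(v)|\le|\vartheta(v)|\le\frac{4|v|}{1+|v|^2}\le2 .
\end{equation}

\section{Individual recovery in high dimension}

This section proves Theorem~\ref{thm:ind}. If $X$ has weight $k$, the number $J$ of ones in $Y$ has law $\Bin(k,p)$. We first construct an estimator that uses only $J$. We then show that no estimator does better.

\subsection{An estimator from Cauchy's formula}

\begin{prop}\label{prop:up}
Let $\epsilon>1/2$ and $L\ge0$. There is a real sequence $g$ such that, for all $k\ge0$ and $J\sim\Bin(k,p)$,
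\[
\big|\E g(J)-\ind{k=0}\big|^2\lesssim\frac{e^{-2L}}{1+L},\qquad
\E g(J)^2\lesssim\frac{e^{2(r-1)L}}{\Gamma(\kappa,L)} .
\]
\end{prop}

\begin{proof}
On the strip $0\le\Re w\le r$ define
\[
z=\frac{w-1}{w+1},\qquad\zeta=\frac{w-1-2r}{w+1},\qquad
\psi(w)=\frac1{w-1}\,\vartheta(w)\,\vartheta\Big(\frac{r-w}{r-1}\Big).
\]
Then $z=\epsilon+p\zeta$, so $\E\zeta^J=z^k$. The only pole of $\psi$ in the strip is at $w=1$, with residue $1$, and $\psi=O(|w|^{-3})$ at infinity. Let
\[
g(j)=\frac1{2\pi i}\int_{\Re w=r}\zeta^je^{L(w-1)}\psi(w)\,dw ,
\]
which is real by symmetry. Since $z=0$ at $w=1$, moving the contour gives
\[
\E g(J)-\ind{k=0}=\frac1{2\pi i}\int_{\Re w=0}z^ke^{L(w-1)}\psi(w)\,dw .
\]
Parametrize the two lines by $w=iy$ and $w=r+iy/p$. Then $z$ on the first line and $\zeta$ on the second both equal $-e^{-2i\arctan y}$. On the second line, $(r-w)/(r-1)=-iy/\kappa$ and $w-1=(\kappa+iy)/p$. By \eqref{eq:theta}, the amplitude $a=\psi\,dw/dy$ has scale $h=1$ on the first line and $h=\kappa$ on the second. Apart from factors of modulus $e^{-L}/2\pi$ and $e^{(r-1)L}/2\pi$, both integrals have the form $\int e^{i\varphi}a\,dy$, where
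\[
\varphi'(y)=\frac1{1+y^2}\cdot\big(\Lambda(1+y^2)-2m\big),\qquad(\Lambda,m)=(L,k)\text{ or }(L/p,j).
\]
Where $|y|\asymp Y$, Lemma~\ref{lem:vdc}(b) applies with $A_1A_2\asymp\Lambda Y/(1+Y^2)$. By \eqref{eq:dyadic} with $u=1$, and by the trivial bound, $|\int e^{i\varphi}a|^2\lesssim1/(1+h^3L)$. This proves the bias bound and
\begin{equation}\label{eq:gsup}
\sup_jg(j)^2\lesssim e^{2(r-1)L}/(1+\kappa^3L).
\end{equation}
If $r\ge2$, then $\kappa\ge1/3$ and we are done. For $r<2$ it remains to prove $\E g(J)^2\lesssim e^{2(r-1)L}/(\kappa\sqrt L)$.

Suppose $k\ge L/2$. Every value of $J$ then has probability $O(L^{-1/2})$. Bessel's inequality in the variable $2\arctan y$ gives
\[
\sum_jg(j)^2\lesssim e^{2(r-1)L}\int|a|^2(1+y^2)\,dy\lesssim e^{2(r-1)L}/\kappa ,
\]
which suffices. Suppose instead $k<L/2$. Move the contour defining $g(j)$ to $\Re w=0$, where $|\zeta|\le5$. The residue is $(-r)^j$, so for $j\le k$
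\[
|g(j)|\lesssim r^{L/2}+5^{L/2}e^{-L}\lesssim e^{(r-1)L/2}.
\]
This suffices because $e^{-(r-1)L}\le e^{-\kappa L}\le1/(\kappa\sqrt L)$.
\end{proof}

Take $L=(\log n)/(2r)\asymp p\log n$. For $\epsilon\le1/2$ use instead the unbiased choice $g(j)=(-r)^j$ of \cite{DRWY}. For every $\epsilon$ and every real $n\ge1$ we obtain $g$ with
\begin{equation}\label{eq:g}
\sup_k\big|\E g(J)-\ind{k=0}\big|^2\lesssim\rho(n),\qquad\sup_k\E g(J)^2\lesssim n\rho(n).
\end{equation}

\subsection{A matching lower bound}

Let $B_q$ be the kernel $k\mapsto\Bin(k,q)$.

\begin{prop}\label{prop:low}
Let $\epsilon>1/2$, $L\ge0$, $\Gamma=\Gamma(\kappa,L)$ and $\lambda=(3L+6/\kappa)/p^2$. There are a real sequence $\Delta$ and a distribution $\mu$ on $\mathbb Z_+$ such that $\sum_k\Delta_k=0$, $\Delta_0=e^{-L}$, $\|\Delta\|_1^2\lesssim e^{6/\kappa}\Gamma$, and
\[
\cQ(B_q\Delta|B_q\mu)\lesssim p^{-5}\,\Gamma\,e^{-2rL+\lambda(q-p)_+}\qquad\text{for all }q\in[0,1].
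\]
\end{prop}

\begin{proof}
Let $\phi(v)=\int_0^1e^{-vs}ds$, so that $|\phi|+|\phi'|\lesssim e^{(-\Re v)_+}/(1+|v|)$. Define
\[
H(w)=\phi\Big(\frac{w-1}\kappa\Big)^3,\qquad F(w)=e^{-Lw}H(w),\qquad\sum_k\Delta_kz^k=F\Big(\frac{1+z}{1-z}\Big).
\]
Then $\Delta_0=e^{-L}$. By data processing we may assume $q\ge p$. Put $r_q=1/q-1$ and $j_q=L/(2q)$. The sequence $c=B_q\Delta$ has generating function $\sum_jc_j\zeta^j=F(w)$, where $w=r_q+\frac1q\frac{1+\zeta}{1-\zeta}$. This function and its derivative are bounded in the unit disk. On the unit circle $w=r_q+iy/q$, the uniform measure is $dy/(\pi(1+y^2))$, and $\zeta\,dw/d\zeta=-(1+y^2)/(2q)$. Hence
\[
\sum_j(j-j_q)c_j\zeta^j=\frac{e^{-Lw}}{2q}\big(Ly^2H(w)-(1+y^2)H'(w)\big).
\]
Also $|H|+\kappa|H'|\lesssim e^{3(1-r_q)_+/\kappa}(1+|y|/\kappa)^{-3}$. With $A_q=e^{-2Lr_q+6(1-r_q)_+/\kappa}$, Parseval's identity gives
\[
\sum_jc_j^2\lesssim A_q\kappa,\qquad\sum_j(j-j_q)^2c_j^2\lesssim q^{-2}A_q\kappa\,(L^2\kappa^4+\kappa^{-2}).
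\]
Setting $W=\Gamma/\kappa=\kappa^{-1}+\sqrt L+\kappa^2L$, we conclude that
\begin{equation}\label{eq:loc}
\sum_j\frac{W^2+(j-j_q)^2}{W}\,c_j^2\lesssim q^{-2}A_q\Gamma .
\end{equation}
For $q=1$, Cauchy--Schwarz now gives $\|\Delta\|_1^2\lesssim e^{6/\kappa}\Gamma$. Thus $\sum_k\Delta_k=\lim_{w\to+\infty}F(w)=0$.

Let $\mu(k)$ be proportional to $W/(W^2+(k-k_0)^2)$, where $k_0=L/(2p^2)$. The normalizing sum is $O(1)$. We have $B_q\mu(j)=q^{-1}\E\mu(N)$, where $N+1$ is the time of the $(j+1)$st success in trials of success probability $q$. This time has mean $(j+1)/q$ and variance at most $(j+1)/q^2$. Put $t=(q-p)/p^2$. Then $|qk_0-j_q|\le Lt$ and $j_q\le W^2/p$, so Jensen's inequality yields
\[
\frac1{B_q\mu(j)}\lesssim\frac{W^2+\E(N-k_0)^2}{W}\lesssim p^{-3}(1+L^2t^2)\,\frac{W^2+(j-j_q)^2}{W}.
\]
Combine this with \eqref{eq:loc}, using $r_q\ge r-t$, $(1-r_q)_+\le t$ and $1+L^2t^2\le2e^{Lt}$.
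\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
By \eqref{eq:g}, the empirical mean of $g(J)$ has risk $O(\rho(n))$.

If $\epsilon\le1/2$ or $\log n\le6/\kappa$, then $\rho(n)\lesssim1/n$, since $1-1/r=\kappa/\epsilon$ for $\epsilon>1/2$. In these cases Lemma~\ref{lem:two} gives the lower bound. So assume $\epsilon>1/2$ and $\log n>6/\kappa$. Assume for now also that $p\log n\ge C_1$, where $C_1\ge1$ is a universal constant chosen below. Apply Proposition~\ref{prop:low} with
\[
L=\frac{\log n-6/\kappa}{2r}+C_1\le2p\log n .
\]

We transport $\Delta$ and $\mu$ to $\{0,1\}^d$ by the following kernel. Given $k$, throw $k$ balls independently and uniformly into $d$ bins, and let $X$ indicate the occupied bins. This preserves $\Delta_0$ and does not increase $\|\Delta\|_1$. Given the set $S$ of unerased coordinates, the number of balls in $S$ is $\Bin(k,|S|/d)$. Given that number as well, the law of $Y$ does not depend on $k$. So the transported pair satisfies
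\[
\cQ(\Phi\Delta|\Phi\mu)\lesssim p^{-5}\,\Gamma e^{-2rL}\,\E e^{\lambda(|S|/d-p)_+}.
\]
Since $1/(\kappa p)=1/p+2/\kappa\le\frac43\log n$, we have $p\lambda\le14\log n$, and hence $\lambda\le14\log^2n\le14d$. Therefore
\[
\E e^{\lambda(|S|/d-p)}\le\exp\{pd(e^{\lambda/d}-1-\lambda/d)\}\le e^{O(p\lambda^2/d)}\le e^{O(1/p)},
\]
with constants independent of $C_1$. As $1/p\le2r$, we get $\cQ(\Phi\Delta|\Phi\mu)\le e^{C_0r}\Gamma e^{-2rL}$ for a universal $C_0\geq2$. Choose $C_1=C_0/2$, so that $n\cQ\le e^{6/\kappa}\Gamma$. Lemma~\ref{lem:two} gives
\[
R^*(n,d)\gtrsim\frac{e^{-2L-6/\kappa}}{\Gamma(\kappa,L)}=\frac{n^{-1/r}e^{-2C_1-6/\epsilon}}{\Gamma(\kappa,L)}\gtrsim\rho(n).
\]

Finally, let $p\log n<C_1$. It suffices to show $R^*\gtrsim1$. For $\log n\le4C_1$ this follows from Lemma~\ref{lem:two}. Otherwise raise $p$ to $C_1/\log n$, which can only lower the risk, and apply the cases already proved.
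\end{proof}

\section{Population recovery}

For the upper bound in Theorem~\ref{thm:pop} we may assume that $n$ exceeds a universal constant and that $p\log n\ge1$, since otherwise $\rho(n)\asymp1$. As $\rho(4n)\asymp\rho(n)$, we may also use four independent batches of $n$ samples. Two batches produce a list of candidates, the third selects weights, and the fourth gives the estimates.

\subsection{Listing the candidates}

\begin{lemma}\label{lem:list}
From two batches one can construct $\cL\subset\{0,1\}^d$ with $|\cL|\le\exp(4\log^3n)$ such that, with probability at least $1-1/n$, it contains every $x$ with
\[
P_x\ge\delta_1:=n^{-1/2}+\frac{2\log d}{n\log(1/\epsilon)} .
\]
\end{lemma}

\begin{proof}
Let $t=\lceil3\log^2n\rceil$, so that $\epsilon^t\le n^{-3}$. For each choice of $t$ samples from the first batch, merge them into a partial string on the set $S$ of coordinates that they reveal. Fill in the other coordinates from those samples of the second batch that do not contradict this partial string. If no conflict arises and all coordinates are filled, put the result in $\cL$. Then $|\cL|\le n^t$.

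Fix $x$ with $P_x\ge\delta_1$. Except with probability $2e^{-\sqrt n/8}$, each batch contains at least $n\delta_1/2\ge t$ samples with $X=x$. Condition on all the strings $X$, and choose the first $t$ such samples in the first batch. Then $S$ omits each coordinate independently with probability $\epsilon^t$. Consider a sample of the second batch whose string is at distance $D\ge1$ from $x$. It supplies a wrong bit only if it reveals a disagreement with $x$ outside $S$ and none inside $S$. This has probability at most
\[
D\epsilon^tp\,\big(1-p(1-\epsilon^t)\big)^{D-1}\le\frac{\epsilon^t}{1-\epsilon^t}\le2n^{-3}.
\]
The copies of $x$ in the second batch leave some coordinate unfilled with probability at most $d\epsilon^{n\delta_1/2}\le e^{-p\sqrt n/2}$. A union bound over the $n$ samples and the at most $\sqrt n$ strings $x$ completes the proof.
\end{proof}

\subsection{A Kraft inequality for variances}

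If $\epsilon<1/2$, we erase further bits in the last two batches to reach $\epsilon=1/2$. This does not change $\rho(n)$. So from now on $1\le r\le\log n$.

For a string $x$ and $\eta\in[0,1]^d$, let $J_x$ be the number of revealed coordinates of $Y$ that disagree with $x$, and let
\[
M_{x,\eta}=\prod_i\Big(1-\eta_i+\frac{\eta_i}p\ind{Y_i=x_i}\Big).
\]
Given $X$, the variables $J_x$ and $M_{x,\eta}$ are independent, because they depend on erasures in disjoint sets of coordinates. Moreover $\E[M_{x,\eta}|X]=\prod_{X_i\ne x_i}(1-\eta_i)$ lies in $[0,1]$ and equals $1$ when $X=x$. Hence, for any $g$, and with $J\sim\Bin(k,p)$,
\begin{equation}\label{eq:weight}
\begin{aligned}
\big|\E[g(J_x)M_{x,\eta}]-P_x\big|&\le\sup_k\big|\E g(J)-\ind{k=0}\big|,\\
\E[g(J_x)^2M_{x,\eta}^2]&\le V_x(\eta)\sup_k\E g(J)^2,
\end{aligned}
\end{equation}
where
\[
V_x(\eta)=\E M_{x,\eta}^2=\E\prod_{X_i=x_i}(1+r\eta_i^2)\prod_{X_i\ne x_i}(1-\eta_i)^2 .
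\]
Let $\xi$ equal $r$ with probability $p$ and $-1$ otherwise, so that $\E\xi=0$, $\E\xi^2=r$ and $|\xi|\le r$. The function $m_4(s)=\E(1+s\xi)^4$ increases from $1$ to $p^{-3}$ on $[0,1]$, and $\E M_{x,\eta}^4\le\prod_im_4(\eta_i)$.

\begin{lemma}\label{lem:kraft}
Let $0<\tau<1/2$, and let $D$ be a set of coordinates on which the strings of $\cL$ are distinct. For every $P$ there are vectors $\eta^x$, $x\in\cL$, supported on $D$, such that:
\begin{enumerate}
\item[(i)] with $V_x=V_x(\eta^x)$, we have $\sum_{x:\,V_x>2r\tau}V_x^{3r}\le1$;
\item[(ii)] $\eta^x$ has at most $1+r\tau^{-2}\log(1/\tau)$ nonzero entries;
\item[(iii)] $\prod_im_4(\eta_i^x)\le p^{-3}\tau^{-22r^{3/4}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from $\eta=0$ and visit the coordinates of $D$ in order. At coordinate $i$, let $V$ be the current value of $V_x(\eta)$. Let $q$ be the probability of $X_i\ne x_i$ when $P$ is reweighted by the current $\E[M_{x,\eta}^2|X]$. If $V\le\tau$ or $q<\tau$, keep $\eta_i=0$. Otherwise set $\eta_i=q/(q+r(1-q))$. This multiplies $V$ by
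\[
v(q)=\min_s\big\{(1-q)(1+rs^2)+q(1-s)^2\big\}=1-q\eta_i\le\min\{1-q^2/r,\ 2r(1-q)\}.
\]
Bernoulli's inequality gives, for $q<1$,
\[
v(q)^{-r}=\Big(1+\frac{q^2}{(1-q)(r+q)}\Big)^r\ge1+\frac{rq^2}{(1-q)(r+q)}\ge\frac1{1-q^2}.
\]
Consequently, with $b=q(1-q)$,
\begin{equation}\label{eq:kraft}
v(q)^{3r}+v(1-q)^{3r}\le(1-q^2)^3+(2q-q^2)^3=1-3b^2+2b^3\le1 .
\end{equation}

The current $V$ depends only on the bits of $x$ visited so far. It therefore labels the nodes of a binary tree, and is nonincreasing along each branch. Give a node the mass $V^{3r}\ind{V>2r\tau}$. We claim that the total mass of two children is at most that of their parent. This is clear if $V\le2r\tau$. Otherwise the children see the probabilities $q$ and $1-q$, say with $q\le1/2$. If $q\ge\tau$, use \eqref{eq:kraft}. If $q<\tau$, one child keeps $V$, and the other has label at most $2rq<2r\tau$ and mass zero. Distinct strings of $\cL$ reach distinct leaves, so (i) follows.

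Each nonzero step starts from $V>\tau$ and multiplies $V$ by at most $1-\tau^2/r$. This proves (ii).

For (iii), if $q\le1/2$ then $r\eta_i\le2q\le1$, and so $m_4(\eta_i)\le1+11r\eta_i^2\le1+22q\eta_i$. If $q>1/2$, then $m_4(\eta_i)\le(1+r^{3/4}\eta_i)^4\le\exp(8r^{3/4}q\eta_i)$. In both cases $m_4(\eta_i)\le v(q)^{-22r^{3/4}}$. The product of $v(q)$ over all nonzero steps but the last exceeds $\tau$, and the last step contributes at most $p^{-3}$.
\end{proof}

\subsection{Choosing the weights from the data}

We use the standard median-of-means bound. Split $n$ iid variables of variance at most $\sigma^2$ into $N\le n$ blocks of size $\lfloor n/N\rfloor$, and take a median of the block means. By Chebyshev's inequality and a union bound over subsets of blocks, for $s\ge1$,
\begin{equation}\label{eq:mom}
\mathbb P\big(\text{error}>s\sigma\sqrt{8N/n}\big)\le2^N(4s^2)^{-N/2}=s^{-N}.
\end{equation}

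\begin{proof}[Proof of Theorem~\ref{thm:pop}]
\emph{Upper bound.} Condition on $\cL$, and choose a set $D$ of at most $|\cL|^2$ coordinates that separates its strings. Let $\tau=\log^{-4}n$. Let $\cE$ consist of all $\eta\in\{0,\frac1n,\dots,1\}^d$ that are supported on $D$, have at most $\log^{10}n$ nonzero entries, and satisfy $\prod_im_4(\eta_i)\le\sqrt n$. Then $\log|\cE|\lesssim\log^{13}n$.

Since $r\le\log n$ and $n$ is large, rounding the vector $\eta^x$ of Lemma~\ref{lem:kraft} down to multiples of $1/n$ gives an element of $\cE$. The rounding changes $V_x$ by at most $\tau$. Indeed, on the box between $0$ and $\eta^x$, each partial derivative of $V_x(\cdot)$ is at most $2r\prod_i(1+r\eta_i^2)\le2rn^{1/4}$ in absolute value.

From the third batch, compute median-of-means estimates $\hat V_x(\eta)$ of $\E M_{x,\eta}^2$ with $\lceil\log^{14}n\rceil$ blocks. The variances are at most $\sqrt n$. By \eqref{eq:mom}, with probability at least $1-1/n$ the errors are at most $\tau$ for all $x\in\cL$ and $\eta\in\cE$. Let $\hat\eta^x$ minimize $\hat V_x$ over $\cE$, and set
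\[
U_x=\hat V_x(\hat\eta^x)+\tau\in[\tau,2],\qquad N_x=\lceil8r/U_x\rceil\in[4,n].
\]
On the event just described, $V_x(\hat\eta^x)\le U_x\le V_x+3\tau$. If $V_x>2r\tau$, this gives $N_x\ge3r/V_x\ge3r\log(1/V_x)$. Otherwise it gives $N_x\ge1/\tau\ge\log|\cL|$. By Lemma~\ref{lem:kraft}(i),
\begin{equation}\label{eq:sum}
\sum_{x\in\cL}e^{-N_x}\le2 .
\end{equation}

Take $g$ from \eqref{eq:g} with $n/r$ in place of $n$. Since $r^{1/r}\asymp1$ and $r\le\log n$, we have $\rho(n/r)\asymp\rho(n)$. For $x\in\cL$, let $\hat P_x$ be the median-of-means estimate of $\E[g(J_x)M_{x,\hat\eta^x}]$ from the fourth batch, with $N_x$ blocks, clipped to $[0,1]$. Put $\hat P_x=0$ for $x\notin\cL$. By \eqref{eq:weight}, the squared bias is $O(\rho(n))$, and the variance $\sigma_x^2$ satisfies
\[
\frac{\sigma_x^2N_x}n\lesssim\frac{U_xN_x}{r}\,\rho(n)\lesssim\rho(n).
\]
So \eqref{eq:mom} and \eqref{eq:sum} give, for a universal $C$ and all $s\ge e$,
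\[
\mathbb P\Big(\max_{x\in\cL}|\hat P_x-P_x|>Cs\sqrt{\rho(n)}\Big)\le\sum_{x\in\cL}s^{-N_x}\le2(e/s)^4 .
\]
Integrating and using Lemma~\ref{lem:list}, the risk is $O(\rho(n)+\delta_1^2+1/n)$. It is also at most $1$. Finally, $1/n\lesssim\rho(n)$ by Lemma~\ref{lem:two} and Theorem~\ref{thm:ind}.

\emph{Lower bound.} The first term follows from $R^*_\infty\ge R^*$. For the second, let $\delta=\min\{1,\frac{\log d}{2n\log(1/\epsilon)}\}$ and draw $x$ uniformly from $\{0,1\}^d$. Let $P$ be the mixture of the point masses at $0$ and $x$ with weights $1-\delta$ and $\delta$. Tell the estimator which samples come from the second component. With probability at least $1/2$ there are at most $2n\delta$ of them. In that case each coordinate is erased in all of them with probability at least $1/d$, so some coordinate is with probability at least $1-1/e$. The two values of $x$ at that coordinate are then equally likely, and they give distributions at sup-distance $\delta$. Hence $R^*_\infty\gtrsim\delta^2$.
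\end{proof}

\section{Individual recovery in every dimension}\label{sec:all}

In this section $\epsilon>1/2$ is fixed and constants may depend on it. Write $h=u_*-u$, $L=du^2$ and $\Gamma=\Gamma(h,L)$. We have $q\in[p,\epsilon]$ and $q^2-pq=\epsilon u^2$. From these,
\begin{equation}\label{eq:facts}
\cosh^2\beta=\frac{\epsilon q}{p(1-q)},\qquad I'=2\alpha,\qquad K'=2(\beta-\alpha),\qquad\alpha\asymp\beta\asymp u,\qquad\beta-2\alpha\asymp uh .
\end{equation}
For the last relation, note that $\tanh\beta-\tanh2\alpha\asymp u(1+u^2-2q)$ and that $(\epsilon+u^2)^2-(p^2+4\epsilon u^2)=(\kappa-u^2)(1-u^2)$.

\begin{prop}\label{prop:fin}
Suppose that $k=du$ is an integer, $h\ge d^{-1/2}$, and $L$ exceeds a sufficiently large constant.
\begin{enumerate}
\item[(a)] There is a statistic $T(Y)$ such that, for every $X$,
\[
\big|\E[T|X]-\ind{X=0}\big|^2\lesssim e^{-dI}/\Gamma,\qquad\E[T^2|X]\lesssim e^{d(K-I)}/\Gamma .
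\]
\item[(b)] There are $\Delta,\mu$ as in Lemma~\ref{lem:two} with $\Delta_0^2\gtrsim e^{-dI}/\Gamma$, $\|\Delta\|_1\lesssim1$ and $\cQ(\Phi\Delta|\Phi\mu)\lesssim e^{-dK}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Assign the values $\frac1{2p},-\frac1{2p},\frac1{2\epsilon}$ to the symbols $0,1,?$, and multiply over the coordinates. The product is unbiased for $P_0$, and its second moment is
\begin{equation}\label{eq:par}
(4\epsilon p)^{-d}=e^{d(K-I)(u_*)}.
\end{equation}
If $L=O(1)$, then $n$ or $d$ is bounded, and both sides of the theorem have order $1/n$.

Otherwise let $u'$ be the largest multiple of $1/d$ not exceeding $\min\{u,u_*-d^{-1/2}\}$. By \eqref{eq:facts}, passing from $u$ to $u'$ changes $d(K-I)$ by $O(1)$ and $\Gamma$ by a constant factor. Since $e^{dK(u')}\le n$, part (b) and Lemma~\ref{lem:two} give the lower bound. If $h\ge d^{-1/2}$, then $e^{dK(u')}\asymp n$, and the empirical mean of $T$ gives the upper bound. If $h<d^{-1/2}$, then $\Gamma\asymp1$ and $d(K-I)(u)=d(K-I)(u_*)+O(1)$, so \eqref{eq:par} gives it.
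\end{proof}

\subsection{Upper bound via Blaschke products}

\begin{proof}[Proof of Proposition~\ref{prop:fin}(a)]
For $t>0$ and $\sigma=\pm1$ let
\[
Z^t_\sigma(s)=\frac{e^{-t}s+\sigma}{s+\sigma e^{-t}}=e^{-t}+\frac{2\sigma\sinh t}{e^ts+\sigma}.
\]
This function is analytic for $|s|\ge1$ and unimodular for $|s|=1$. Put $s_0=e^\alpha$ and $s_1=e^{\beta-\alpha}>s_0$. The second expression and $q=\tanh\alpha/\tanh\beta$ give
\[
Z_\sigma^\alpha(s)=\cosh\alpha\,\Big(1-q+\frac q{\cosh\beta}Z^\beta_\sigma(s/s_1)\Big).
\]
Let $\sigma_i=1-2X_i$, let $S$ be the set of revealed coordinates, and let $m=|S|$. With $w_m=\cosh^d\alpha\,(\frac q{p\cosh\beta})^m(\frac{1-q}\epsilon)^{d-m}$, we obtain
\begin{equation}\label{eq:blaschke}
\E\Big[w_m\prod_{i\in S}Z^\beta_{\sigma_i}(s/s_1)\Bigm|X\Big]=\prod_{i=1}^dZ^\alpha_{\sigma_i}(s),\qquad
s_1^{2k}w_m^2\,p^m\epsilon^{d-m}=e^{dK}q^m(1-q)^{d-m}.
\end{equation}
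The second identity uses \eqref{eq:facts}. Let $\varpi(s)=(1+s)(1+s^2)(s_1+s)(s_1^2+s^2)$, and define
\begin{gather*}
\psi(s)=\frac1{s-s_0}\,\vartheta\Big(\frac{1-1/s}{1-1/s_0}\Big)\,\vartheta\Big(\frac{s_1-s}{s_1-s_0}\Big)\frac{\varpi(s)}{\varpi(s_0)},\\
T=\frac{e^{-dI/2}w_m}{2\pi i}\oint_{|s|=s_1}s^k\prod_{i\in S}Z^\beta_{\sigma_i}(s/s_1)\,\psi(s)\,ds .
\end{gather*}
The statistic $T$ is real by symmetry. In the annulus $1\le|s|\le s_1$, the only pole of $\psi$ is $s_0$, with residue $1$. At that point $s^k\prod_{i\le d}Z^\alpha_{\sigma_i}(s)=e^{dI/2}\ind{X=0}$. Let
\[
\cI_t(m,j)=\frac1{2\pi}\int_{-\pi}^\pi e^{ik\theta}Z^t_+(e^{i\theta})^{m-j}Z_-^t(e^{i\theta})^j\,a_t(\theta)\,d\theta ,
\]
where $a_t=s\psi(s)$, with $s=e^{i\theta}$ for $t=\alpha$ and $s=s_1e^{i\theta}$ for $t=\beta$. Write $|X|$ for the weight of $X$. By \eqref{eq:blaschke} and the residue theorem,
\[
\E[T|X]-\ind{X=0}=e^{-dI/2}\cI_\alpha(d,|X|),\qquad\E[T^2|X]=e^{d(K-I)}\,\tilde\E\,\cI_\beta(m,J)^2 .
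\]
Here $\tilde\E$ refers to revealing each coordinate with probability $q$ instead of $p$.

Put $h_\alpha=1$ and $h_\beta=h$. Since $s_0-1\asymp u$ and $s_1-s_0\asymp uh$, \eqref{eq:theta} shows that $a_t$ has scale $uh_t$. It also vanishes at $\pm\pi/2$ and $\pi$. The argument of $Z^t_\sigma(e^{i\theta})$ has derivative $-\sinh t/(\cosh t+\sigma\cos\theta)$. So with $c=\cos\theta$, the phase of $\cI_t$ satisfies
\[
\varphi'=\frac c{\sinh^2t+\sin^2\theta}\cdot\Big((m-2j)\sinh t-kc+\frac{k\nu}c\Big),\qquad\nu=\Big(1-\frac mk\tanh t\Big)\cosh^2t .
\]
For the bias, $\nu=0$. For the second moment, $\nu=(1-\frac m{qd})\cosh^2\beta$, and so $\tilde\E\nu^2\lesssim1/d$.

We claim that
\begin{equation}\label{eq:osc}
|\cI_t(m,j)|\lesssim(1+h_t^3L)^{-1/2}+|\nu| .
\end{equation}
As $|\cI_t|\lesssim1$, we may assume $|\nu|\le1/4$. The set where $c^2<2|\nu|$ contributes $O(|\nu|)$, because $|a_t|\lesssim|c|$ there. Off this set, the second factor of $\varphi'$ has derivative $k\sin\theta\,(1+\nu/c^2)$, of modulus at least $k|\sin\theta|/2$. Decompose dyadically by the distance $Y$ to the nearest of $0,\pm\pi/2,\pi$, and apply Lemma~\ref{lem:vdc}(b).
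\begin{itemize}
\item Near $0$ we have $A_1A_2\gtrsim kY/(u^2+Y^2)$. By \eqref{eq:dyadic} and $ku=L$, the total is $O((h_t^3L)^{-1/2})$.
\item Near the other points, $A_1A_2\gtrsim kY$ and the amplitude has norm $O(uY)$. The total is $O(u/\sqrt k)=O(L^{-1/2})$.
\end{itemize}
This proves \eqref{eq:osc}. It gives the bias bound, and also the second moment bound when $h\ge L^{-1/4}$.

Now let $h<L^{-1/4}$, so that $u\asymp1$ and $L\asymp d$. It remains to show $\tilde\E\,\cI_\beta^2\lesssim1/(h\sqrt d)$. Let $c_0$ be a small constant. The event $|\nu|>c_0$ contributes $O(1/d)$, so assume $|\nu|\le c_0$. We have
\[
\varphi'(0)=\frac{2(j_m-j)}{\sinh\beta},\qquad j_m=\frac{\sinh\beta}2\Big(k-m\tanh\frac\beta2\Big),\qquad|\varphi'(\theta)-\varphi'(0)|\lesssim d\theta^2 .
\]
Let $D=|j-j_m|$. Use Lemma~\ref{lem:vdc}(a) for $|\theta|$ below a small multiple of $\sqrt{D/d}$, and the preceding decomposition elsewhere. There an interval with $|\theta|\asymp Y$ near $0$ contributes $O(hd^{-1/2}Y^{-5/2})$. Together with \eqref{eq:osc}, this gives
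\[
\cI_\beta(m,j)^2\lesssim\Theta(D)+\frac1d+\nu^2,\qquad\Theta(D)=\min\Big\{\frac1{1+h^3d},\ \frac1{h^2D^2}+\frac{h^2d^{3/2}}{D^{5/2}}\Big\}.
\]
Splitting the sum at $D=h^{-1}+h^2d$ shows $\sum_j\Theta(|j-j_m|)\lesssim1/h$. Also $\Theta(D)\lesssim1/d$ when $D\gtrsim d$.

Finally, $j_m/m=\frac12(1-1/\cosh\beta)+O(c_0)$. So for each $j$, either $D\gtrsim d$, or both $j$ and $m-j$ are $\gtrsim d$. In the latter case, the hypergeometric probability of $J=j$ given $m$ and $X$ is $O(d^{-1/2})$. Indeed it vanishes unless $|X|$ and $d-|X|$ are $\gtrsim d$, and then $J$ has variance $\asymp d$. Summing over $j$ completes the proof.
\end{proof}

\subsection{Lower bound via discrete Chebyshev polynomials}

Let $e^m_0,\dots,e_m^m$ be the orthonormal polynomials for counting measure on $\{0,\dots,m\}$, with $e^m_l(0)>0$. These are the Hahn polynomials with both parameters zero, and they satisfy \cite[\S9.5]{KLS}
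\begin{gather}
\frac{e_l^m(j)}{e_l^m(0)}=\sum_{i\le l}\frac{(-l)_i(l+1)_i}{(i!)^2}\frac{\binom ji}{\binom mi},\qquad
e_l^m(0)^2=\frac{2l+1}{m+1}\,\frac{\binom{2m+1}{m-l}}{\binom{2m+1}m},\label{eq:hahn}\\
(m-2j)e^m_l(j)=a_{l+1}e^m_{l+1}(j)+a_le^m_{l-1}(j),\qquad a_l=l\sqrt{\frac{(m+1)^2-l^2}{4l^2-1}} .\label{eq:rec}
\end{gather}
Let $H_m$ be the hypergeometric kernel that maps the weight of $X$ to the number $J$ of ones among $m$ random coordinates. Since $\E\binom Ji/\binom mi=\binom{|X|}i/\binom di$, the adjoint of $H_m$ maps $e^m_l/e^m_l(0)$ to $e^d_l/e^d_l(0)$. Hence
\begin{equation}\label{eq:svd}
H_me_l^d=\frac{e_l^m(0)}{e_l^d(0)}\,e_l^m\quad(l\le m),\qquad H_me^d_l=0\quad(l>m).
\end{equation}

Define $\gamma_t^m(l)$ by $e_l^m(0)=\sqrt{\frac{2l+1}{m+1}}\,e^{-tl}\cosh^m(t)\,\gamma^m_t(l)$, and let it be zero for $l>m$. For bounded $t$, \eqref{eq:hahn} shows that $\gamma^m_t(l)^2$ is of order $\sqrt{m+1}$ times the mass of $\Bin(2m+1,\frac{1+\tanh t}2)$ at $m+1+l$. Put $z=(l-m\tanh t)/\sqrt{m+1}$. Stirling's formula gives $\gamma^m_t(l)\lesssim e^{-cz^2}$, and $\gamma^m_t(l)\asymp1$ when $z=O(1)$ and $m$ is large. Furthermore
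\[
\frac{\gamma_t^m(l+1)}{\gamma^m_t(l)}=e^t\sqrt{\frac{m-l}{m+l+2}} .
\]
When $l/m$ is bounded away from $1$, this ratio is $1+O((1+|z|)/\sqrt m)$ and has increments $O(1/m)$. In that range the finite differences therefore satisfy
\begin{equation}\label{eq:smooth}
|\nabla^i\gamma_t^m|\lesssim m^{-i/2},\qquad i=0,1,2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:fin}(b)]
We use permutation-invariant measures and identify them with measures on weights. Put
\[
B=\frac1{uh},\qquad W=\frac\Gamma h=\frac1h+\sqrt L+h^2L .
\]
Since $u+h=u_*$, $h\ge d^{-1/2}$ and $u\ge d^{-1/2}$, we have $1\le B\lesssim\sqrt d=k/\sqrt L$. Fix a smooth $\phi\ge0$ that is supported in $[1,4]$ and at least $1$ on $[2,3]$. Let $\phi_l=\phi((k-l)/B)$ and
\[
\Delta=\sum_l\phi_l\,e^{(\beta-\alpha)(l-k)}\gamma^d_\alpha(l)\,e_l^d .
\]
Only indices $l\asymp k$ occur, so $\Delta$ has total mass zero. For these indices $\gamma_\alpha^d(l)\asymp1$. Since $(\beta-2\alpha)B\asymp1$, we get
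\begin{equation}\label{eq:D0}
\Delta_0\asymp B\sqrt u\,e^{-dI/2}.
\end{equation}
By \eqref{eq:svd} and \eqref{eq:facts}, $H_m\Delta=\lambda_m\sqrt{\frac{d+1}{m+1}}\,f_m$, where
\[
f_m=\sum_l\phi_l\gamma^m_\beta(l)e_l^m,\qquad\lambda_m=\frac{\cosh^m\beta}{s_1^k\cosh^d\alpha},\qquad p^m\epsilon^{d-m}\lambda_m^2=e^{-dK}q^m(1-q)^{d-m}.
\]
So for any distribution $\mu$, with $m\sim\Bin(d,q)$ under $\tilde\E$,
\begin{equation}\label{eq:Qfin}
\cQ(\Phi\Delta|\Phi\mu)=e^{-dK}\,\tilde\E\Big[\frac{d+1}{m+1}\,\cQ(f_m|H_m\mu)\Big].
\end{equation}
Call $m$ \emph{typical} if $|m-qd|\le c_0d$, for a small constant $c_0$.

\emph{Localization.} Let $f=\sum_lx_le_l^m$ be either $f_m$ with $m$ typical, or $\Delta$ with $m=d$. In both cases $|\nabla^ix|\lesssim B^{-i}$ for $i\le2$, by \eqref{eq:smooth}. For $\Delta$ we also use that near the support of $\phi_l$, the $i$th difference of the exponential factor is $O(u^ie^{-c/h})=O(B^{-i})$. By \eqref{eq:rec}, the coefficients of $(m-2a_k-2j)f(j)$ are
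\[
a_k(x_{l+1}-2x_l+x_{l-1})+(a_{l+1}-a_k)x_{l+1}+(a_l-a_k)x_{l-1}.
\]
Here $a_k\lesssim d$ and $|a_l-a_k|\lesssim(k/d+d/k^3)|l-k|\lesssim u|l-k|$. So $O(B)$ of the coefficients are nonzero, and each is $O(d/B^2+uB)=O(W)$. With $\bar j_m=m/2-a_k$, orthonormality gives
\begin{equation}\label{eq:loc2}
\sum_j\frac{W^2+(j-\bar j_m)^2}W\,f(j)^2\lesssim WB .
\end{equation}
In particular, $\|\Delta\|_1^2\lesssim WB$ by Cauchy--Schwarz.

\emph{The reference measure.} Let $\mu(i)$ be proportional to $W/(W^2+(i-i_0)^2)$ on $\{0,\dots,d\}$, where $i_0=\frac d2(1-\sqrt{1-u^2/q^2})$. We have $H_m\mu(j)=\frac{d+1}{m+1}\E\mu(N)$, where $N$ has the posterior law of the weight given $J=j$ under the uniform prior. Thus $N-j$ is beta-binomial with parameters $(d-m;\,j+1,\,m-j+1)$. For typical $m$, it follows that $N$ has mean $jd/m+O(1)$ and variance $O(j+1)$. Also
\[
\bar j_m=\frac m2\big(1-\sqrt{1-k^2/m^2}\big)+O(1),
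\]
so $|\bar j_m|\lesssim L\le W^2$ and $|\bar j_m-mi_0/d|\lesssim1+u^2|m-qd|$. Jensen's inequality gives
\[
\frac1{H_m\mu(j)}\lesssim\Big(1+\frac{u^4(m-qd)^2}{W^2}\Big)\frac{W^2+(j-\bar j_m)^2}W .
\]
Since $u^4\,\tilde\E(m-qd)^2\le L\le W^2$, \eqref{eq:loc2} shows that typical $m$ contribute $O(WB)$ to the expectation in \eqref{eq:Qfin}. The other $m$ have probability $O(e^{-cd})$. For them $\|f_m\|_2^2\lesssim B$ and $H_m\mu\ge\min\mu\gtrsim d^{-2}$, so they contribute $O(B)$.

We have shown $\cQ(\Phi\Delta|\Phi\mu)\lesssim e^{-dK}WB$. Now divide $\Delta$ by $\sqrt{WB}$, and use \eqref{eq:D0} with $Bu/W=1/\Gamma$.
\end{proof}

\appendix
\section{Proofs of auxiliary results}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
We may assume that the denominator is finite, and rescale $\Delta$ so that it equals $1$. Let $Z=1+\|\Delta\|_1\le2$ and $P^\pm=(\mu+|\Delta|\pm\Delta)/Z$. These are distributions with $|P^+_0-P^-_0|\ge|\Delta_0|$. As $\Phi P^-\ge\Phi\mu/Z$, we have $\chi^2(\Phi P^+\|\Phi P^-)\le4\cQ(\Phi\Delta|\Phi\mu)\le4/n$. The $n$-fold products therefore have $\chi^2$-divergence at most $e^4-1$, and the two-point method \cite[Theorem 2.2]{Ts} gives $R^*\gtrsim\Delta_0^2$.

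For the last claim, let $\mu$ be uniform on $0$ and one other string, and let $\Delta$ equal $1$ and $-1$ on these two strings. Data processing gives $\cQ(\Phi\Delta|\Phi\mu)\le4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vdc}]
Integration by parts reduces both claims to $a=1$ on subintervals of $J$. Part (a) is then the first derivative test \cite[Ch.~VIII, \S1.2]{St}, applied on each interval of monotonicity. For (b), let $A=\sqrt{A_1A_2}$. The set where $|f_2|\le A/A_1$ is an interval of length at most $2/A$. On its complement $|\varphi'|\ge A$, and (a) applies.
\end{proof}

\end{document}
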